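# An Average-Case Analysis of Exact Diameter Computation Beyond Breadth-First Search

Claude

*Autonomous unpublished manuscript*

**Abstract.** Borassi, Crescenzi and Trevisan showed that the exact diameter of a random graph with power law exponent $\beta>3$ can be computed in time $n^{1+\min\{1/(1+\theta),\,1/(2\theta)\}+o(1)}$, where $\theta>0$ depends on the degree distribution. This exponent is always larger than $1$.

We give a deterministic algorithm that is correct on every graph. On these random graphs it computes the diameter in time $n^{\max\{1,2-2\theta\}+o(1)}$, and all eccentricities in time $n^{\max\{1,2-\theta\}+o(1)}$. In particular, the diameter takes almost linear time whenever it is at least twice the average distance. Both problems take almost linear time at the critical exponent $\beta=3$, which was left open.

We also prove that no algorithm that certifies the diameter through full breadth-first searches can match these bounds for $\beta>3$, and that the earlier bound for SumSweep is tight.

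## 1 Introduction.

The diameter of a sparse graph can be computed in quadratic time by running a breadth-first search (BFS) from each vertex. Practical algorithms such as iFub [9] and SumSweep [4] run few BFSes and use the triangle inequality to prove that the others are unnecessary. They are always correct, but their running time depends on the input.

Borassi, Crescenzi and Trevisan [5] explained their efficiency. They isolated properties that power law random graphs satisfy asymptotically almost surely (a.a.s.), and analyzed the algorithms on graphs with those properties. For the exact diameter they obtained almost linear time when $2<\beta<3$, and a polynomial overhead when $\beta>3$. They left the case $\beta=3$ open, and conjectured that their bounds are tight or almost tight for the algorithms they considered.

In this work we reduce the overhead for every $\beta>3$, and often remove it. Let $\nu>1$ be the mean of the branching process that describes a neighborhood. Let $\eta\in(0,1)$ be the probability that an individual with infinitely many descendants has exactly one child with infinitely many descendants. Put
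$$\ell=\frac1{\ln\nu},\qquad b=\frac1{\ln(1/\eta)},\qquad \theta=\frac{\beta-1}{\beta-3}\cdot\frac b\ell .$$
For $\beta\le3$ we have $\nu=\infty$, and we put $\ell=0$ and $\theta=\infty$. The constant $C$ of [5] is $\ell/b$. Distances always refer to the largest component.

Our random graphs are the Configuration Model with $\beta>2$, and rank-1 inhomogeneous random graphs, such as the Chung–Lu and Norros–Reittu models, with $\beta\ge3$. Appendix A gives the exact assumptions.

**Theorem 1.1.** *There is a deterministic algorithm, HubTable, that receives only a graph and always returns its diameter. On the random graphs above it runs a.a.s. in time $n^{\max\{1,2-2\theta\}+o(1)}$. A variant always returns all eccentricities, and runs a.a.s. in time $n^{\max\{1,2-\theta\}+o(1)}$.*

**Table 1:** running times, omitting factors $n^{o(1)}$.

| Parameter | Algorithm | $\beta>3$ | $\beta=3$ |
|---|---|---|---|
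| Diameter | iFub [5] | $\le n^{1+1/(2\theta)}$ | open |
| Diameter | SumSweep [5] | $\le n^{1+1/(1+\theta)}$ | open |
| Diameter | SumSweep (Theorem 6.1) | $\ge n^{1+1/(1+\theta)}$ | |
| Diameter | full BFSes only (Theorem 6.1) | $\ge n^{1+1/(1+2\theta)}$ | |
| Diameter | **HubTable** | $\le n^{\max\{1,2-2\theta\}}$ | $n$ |
| All eccentricities | **HubTable** | $\le n^{\max\{1,2-\theta\}}$ | $n$ |

**Computing the diameter.** For $\beta>3$, the average distance is about $\ell\ln n$ and the diameter is about $(\ell+2b)\ln n$. So the time is almost linear when their ratio is at least $1+\frac{\beta-3}{\beta-1}$, a number smaller than $2$. For example, for $\beta=5$ and $C=3$ the exponent drops from $1.6$ to $1$.

**Computing all eccentricities.** The SumSweep heuristic finds lower bounds that are a.a.s. equal to the eccentricities [5], but it cannot tell whether it has succeeded. We certify all of them, faster than [5] certifies the diameter alone. For the pure power law, where the fraction of vertices of degree $j$ is proportional to $j^{-\beta}$, this takes almost linear time for every $\beta>2$ in the supercritical range (Corollary 5.4).

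**Limits of full BFSes.** Since $\max\{0,1-2\theta\}<1/(1+2\theta)$, Theorem 6.1 shows that no better choice of BFS sources could give our bound. The gain comes from replacing most BFSes by truncated searches that meet in the middle.

### 1.1 Related Work.

The closest work is [5], whose axiomatic method we follow. Our proofs do not rely on its results. We include $2<\beta<3$ because it needs no extra argument; our contribution concerns $\beta\ge3$.

Dragan, Ducoffe, Habib and Viennot [10] introduced the certificates used in Section 6. They also revisited [5] to bound the size of some certificates in power law random graphs. Bläsius, Schaub and Wilhelm [2] recently developed a framework for geometric graphs, based on separators. We know of no earlier improvement on the first two rows of Table 1.

In the worst case, a truly subquadratic algorithm would refute the Strong Exponential Time Hypothesis [14]. That hypothesis was announced to be false in October 2026 (see the introduction of [8]), but we know of no truly subquadratic diameter algorithm for all sparse graphs. Our results are unconditional.

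Several ingredients are borrowed:

- Processing vertices from the periphery inward is the idea of iFub [9], and eccentricity bounds go back to [15].
- Computing a distance table by storing truncated searches in buckets comes from route planning [13].
- High-degree landmarks and intersecting balls were used for distance queries in [6, 7, 16].
- The diameter asymptotics are known [3, 11]. We reprove them because we need an estimate for every eccentricity.
- The comparison of models in Appendix B.6 follows Janson [12].

What is new is the trade-off between how peripheral a vertex is and how many landmarks it needs, together with the lower bounds.

### 1.2 Structure of the Paper.

Section 2 states the properties, and Section 3 states that random graphs satisfy them. Section 4 derives metric estimates. Section 5 presents and analyzes the algorithm, Section 6 proves the lower bounds, and Section 7 lists open problems. The appendices contain the models and the probabilistic proofs.

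## 2 The Six Properties.

Let $G$ have $n$ vertices and $m$ edges. Let $\mathcal C$ be its largest component and $D$ the diameter of $\mathcal C$. We write $d_v$ for the degree of $v$, and $\operatorname{vol}(Z)=\sum_{v\in Z}d_v$. Put $N=\ln n$, $K=\lceil N^2\rceil$ and $\ln^+x=\max\{0,\ln x\}$.

The properties depend on a small constant $\varepsilon>0$. Throughout, $n$ is large, and the constants in $O(\varepsilon)$ depend only on $\beta,\nu,\eta$.

**Definition 2.1.** A *hub* is a vertex of degree at least $K$. For $s\in\mathcal C$, let $\delta(s)$ be the distance from $s$ to the nearest hub, and let
$$\Phi(s)=\min_{h\text{ hub}}\big(\operatorname{dist}(s,h)+\ell\ln(n/d_h)\big).$$
Sort the hubs by nonincreasing degree, breaking ties by label. The *class* $Z_i$ consists of those in positions $2^i,\dots,2^{i+1}-1$, provided there are that many.

Note that $\Phi(s)\le\delta(s)+\ell N$, and that $\Phi=\delta$ if $\beta\le3$.

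**Property 1.** We have $m=O(n)$, hubs exist, and they all lie in $\mathcal C$. If $\beta>3$, the $r$-th largest degree is $O((n/r)^{1/(\beta-1)})$ for all $r$, and it is $\Theta((n/r)^{1/(\beta-1)})$ for $r$ up to a constant fraction of $n$.

The next two properties say that few vertices are far from the hubs, and that hubs are close to each other.

**Property 2.** For each $\tau\ge0$, at most $n^{1+\varepsilon}e^{-\tau/b}$ vertices $s\in\mathcal C$ have $\delta(s)\ge\tau$.

**Property 3.** Let $h,h'$ be hubs and let $Z$ be a class.

- (a) $\operatorname{dist}(h,h')\le\ell\ln(n/d_h)+\varepsilon N$.
- (b) If $\beta>3$, then $\operatorname{dist}(h,Z)\le\ell\ln^+\frac{n}{d_h\operatorname{vol}(Z)}+\varepsilon N$.

**Definition 2.2.** Given a hub $h$ and an integer $x\ge1$, run a BFS from $h$ that enters only non-hubs. Let $r(h,x)$ be the least $r\ge1$ such that levels $1,\dots,r$ contain at least $x$ vertices, or level $r$ is empty. Let $Q(h,x)$ be the union of these levels.

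Both the size of $Q(h,x)$ and the time to build it are $O(d_h+Kx)$.

**Property 4** (only for $\beta>3$). Let $h,h'$ be hubs and let $1\le x,x'\le n/N^4$.

- (a) $r(h,x)\le\ell\ln^+(x/d_h)+\varepsilon N$.
- (b) If $xx'\ge nN^2$, then $Q(h,x)\cap Q(h',x')\neq\emptyset$.
- (c) If $Z$ is a class of size $k\ge2N^6$, each vertex lies in at most $n^\varepsilon$ of the sets $Q(h,\lceil nN^2/k\rceil)$, $h\in Z$.

**Property 5.** Each $s\in\mathcal C$ has $\operatorname{ecc}(s)\ge\Phi(s)+(b-\varepsilon)N$. Moreover, $D\ge(\ell+2b-\varepsilon)N$.

The last property is used only for the lower bounds.

**Definition 2.3.** A *whisker of length $L$* is a set of non-hubs that induces a tree and is joined to the rest of the graph by a single edge. The outer endpoint of that edge, the *anchor*, must be a hub of degree at most $K^2$. One vertex of the whisker, the *tip*, must be at distance $L$ from the anchor.

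For $\Delta\ge\max\{1,d_v\}$, let $B_\Delta(v,j)$ be the set of vertices joined to $v$ by a path of length at most $j$ whose vertices all have degree at most $\Delta$.

**Property 6** (only for $\beta>3$). For each $a\in\{\frac1{1+\theta},\frac1{1+2\theta}\}$ there are $g=\lceil n^{a-\varepsilon}\rceil$ disjoint whiskers of length $\lfloor(1-a)bN\rfloor$ with distinct anchors. The set $U$ of their anchors satisfies, for all $v,\Delta,j$,
$$|U\cap B_\Delta(v,j)|\le n^\varepsilon\big(1+g\Delta\nu^j/n\big).$$

## 3 Validity of the Properties in Random Graphs: Overview.

**Theorem 3.1.** *For each sufficiently small fixed $\varepsilon>0$, the random graphs of Appendix A satisfy Properties 1–6 a.a.s.*

The proof is in Appendix B, and it rests on three facts.

1. A neighborhood with at least $K$ outgoing edges grows by a factor close to $\nu$ per step, except for jumps caused by hubs. This gives Properties 3 and 4.
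2. A smaller neighborhood stays small and alive for $\tau$ steps with probability at most about $\eta^\tau$. This gives Property 2.
3. Whiskers can still be found after any $n^{1-\varepsilon}$ edges have been revealed. This gives Properties 5 and 6.

## 4 Technical Preliminaries on Diameter and Eccentricity.

In this section we assume Properties 1–5.

**Theorem 4.1.** *Each $s\in\mathcal C$ has $\operatorname{ecc}(s)=\Phi(s)+(b\pm O(\varepsilon))N$, and $D=(\ell+2b\pm O(\varepsilon))N$.*

*Proof.* By Property 2, $\delta\le b(1+\varepsilon)N$ on $\mathcal C$. Join $s$ to the hub attaining $\Phi(s)$, and join $t$ to its nearest hub. Property 3(a) gives $\operatorname{dist}(s,t)\le\Phi(s)+\delta(t)+\varepsilon N$. Since $\Phi\le\delta+\ell N$, both upper bounds follow. The lower bounds are Property 5. ∎

The next lemma measures the cost of using only the largest hubs.

**Lemma 4.2.** *Let $Z_i$ be a class of size $k$. For each $t\in\mathcal C$ there is $h\in Z_0\cup\dots\cup Z_i$ with*
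$$\operatorname{dist}(t,h)+\ell\ln(n/d_h)\le\Phi(t)+\frac b\theta\ln\frac nk+2\varepsilon N .$$

*Proof.* If $\beta\le3$, take the hub in $Z_0$ and apply Property 3(a).

Let $\beta>3$, and let $h^*$ attain $\Phi(t)$. If $h^*\in Z_0\cup\dots\cup Z_i$, take $h=h^*$. Otherwise put $\Delta=(n/k)^{1/(\beta-1)}$. The degrees in $Z_i$ are $\Theta(\Delta)$, so $d_{h^*}=O(\Delta)$ and $n/\operatorname{vol}(Z_i)=\Theta(\Delta^{\beta-2})=\Omega(d_{h^*})$. Property 3(b) gives $h\in Z_i$ with
$$\operatorname{dist}(h^*,h)\le\ell\ln(\Delta^{\beta-2}/d_{h^*})+\varepsilon N+O(1).$$
Add $\operatorname{dist}(t,h^*)$ and $\ell\ln(n/d_h)=\ell\ln(n/\Delta)+O(1)$. The sum is at most $\Phi(t)+\ell(\beta-3)\ln\Delta+2\varepsilon N$. Finally, $\ell(\beta-3)\ln\Delta=(b/\theta)\ln(n/k)$. ∎

## 5 The HubTable Algorithm.

The idea is the following. If $s$ has rank $r$ in order of decreasing $\delta$, its distance from any later vertex falls short of $D$ by about $2b\ln r$ or more. By Lemma 4.2, this slack pays for routing through about $n/r^{2\theta}$ hubs. We estimate the distances from $s$ to these hubs in time $n^{o(1)}$ each, and $\sum_r n/r^{2\theta}$ is the claimed running time.

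### 5.1 Description.

The algorithm finds $\mathcal C$ and ignores the other components. If $\mathcal C$ has no hub, it runs a BFS from every vertex. Otherwise, one multi-source BFS finds $\delta(s)$ and a nearest hub $\pi(s)$ for each $s$.

Sort $\mathcal C$ by nonincreasing $\delta$. The *batch* $S_j$ consists of the vertices in positions $2^j,\dots,2^{j+1}-1$; the last batch may be incomplete. Let $\delta_j$ be the maximum of $\delta$ on $S_j$.

**Procedure Table$(S_j,Z)$**, for a class $Z$ of size $k$.

1. For each $h\in Z$, build $Q(h,\lceil nN^2/k\rceil)$. Append $h$ and the level of $v$ to a list stored at each vertex $v$ of this set.
2. For each distinct $h'\in\pi(S_j)$, build $Q(h',k)$ and scan the lists of its vertices. For each $h\in Z$, let $\lambda(h',h)$ be the least sum of the two levels of a common vertex, or $\infty$ if there is none.
3. Return $E_j(h)=\delta_j+\max_{h'}\lambda(h',h)$ for each $h\in Z$.

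The algorithm performs rounds $p=1,2,\dots$, each with four steps.

1. Run a BFS from each vertex of $S_0\cup\dots\cup S_{p-1}$. Let $e(t)$ be the largest distance from $t$ to these vertices, and let $\underline D=\max_te(t)$.
2. For each class $Z_i$ with $i<p$, run a BFS from each $h\in Z_i$, and set $E_j(h)=\max_{s\in S_j}\operatorname{dist}(s,h)$ for all $j\ge p$. For all $i,j\ge p$, run Table$(S_j,Z_i)$. If a call exceeds $2^p(n+m)$ steps, abandon it and set its outputs to $\infty$.
3. For each $j\ge p$, compute $u_j(t)=\min_h(E_j(h)+\operatorname{dist}(h,t))$ for all $t$, by one run of Dijkstra's algorithm with initial labels $E_j(h)$.
4. *Diameter version:* return $\underline D$ if $u_j(t)\le\underline D$ for all $j\ge p$ and all $t\in S_j\cup S_{j+1}\cup\cdots$. *Eccentricity version:* return $e$ if $u_j(t)\le e(t)$ for all $j\ge p$ and all $t\in\mathcal C$.

**Lemma 5.1.** *Both versions are correct on every graph. Round $p$ takes time $O(2^p(n+m)\log^2n)$.*

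*Proof.* Each finite $\lambda(h',h)$ is the length of a walk. Hence $E_j(h)\ge\operatorname{dist}(s,h)$ and $u_j(t)\ge\operatorname{dist}(s,t)$ for all $s\in S_j$. Also $e(t)\le\operatorname{ecc}(t)$ and $\underline D\le D$.

If the eccentricity test succeeds, every vertex is within distance $e(t)$ of $t$. Suppose the diameter test succeeds, and take any pair of vertices. If one of them is a source in step 1, their distance is at most $\underline D$. Otherwise the test for the earlier of their two batches gives the same bound.

Both tests are vacuous once $2^p>n$, so the algorithm stops. A round consists of $O(2^p)$ BFSes, $O(\log^2n)$ calls to Table and $O(\log n)$ runs of Dijkstra's algorithm. ∎

### 5.2 Running Time.

**Lemma 5.2.** *Assume $\beta>3$ and Properties 1 and 4. If $Z$ is a class of size $k$ with $2N^6\le k\le n/N^4$, then Table$(S_j,Z)$ takes $O(n^{2\varepsilon}(n+k|S_j|))$ steps, and it returns*
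$$E_j(h)\le\delta_j+\ell\ln(n/d_h)+3\varepsilon N. \tag{5.1}$$

*Proof.* Let $x=\lceil nN^2/k\rceil$. Step 1 costs $O(m+Kkx)$. By Property 4(c), each list has at most $n^\varepsilon$ entries. The hubs $h'$ are distinct, so steps 2 and 3 cost $O(n^\varepsilon(m+Kk|S_j|))$.

By Property 1, $d_h\le x$ for $h\in Z$. So Properties 4(a) and 4(b) give $\lambda(h',h)\le\ell\ln k+\ell\ln(x/d_h)+2\varepsilon N$. Now use $kx\le2nN^2$. ∎

**Theorem 5.3.** *Let $\kappa=2$ for the diameter version and $\kappa=1$ for the eccentricity version. On a graph with Properties 1–5, the running time is at most $n^{\max\{1,2-\kappa\theta\}+O(\varepsilon)}$.*

*Proof.* Put $c=2+7/b$. Let $c'=c+c\theta+3$ if $\beta>3$, and $c'=c+1$ otherwise. Let $p$ be least with
$$2^p\ge n^{\max\{0,1-\kappa\theta\}+c'\varepsilon}.$$
By Lemma 5.1, it suffices to show that the test succeeds in round $p$.

Fix a batch $S_j$ with $j\ge p$, and write $2^j=n^a$, so that $c'\varepsilon\le a\le1$. At least $n^a$ vertices have $\delta\ge\delta_j$, so Property 2 gives
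$$\delta_j\le b(1-a+\varepsilon)N. \tag{5.2}$$
If $\beta\le3$, let $k=1$. Otherwise let $k$ be the least power of two that is at least $\max\{1,n^{1-\theta(\kappa a-c\varepsilon)}\}$. Since $\kappa a-c\varepsilon\ge\varepsilon$, we have $k\le n^{1-\Omega(1)}$, so a class $Z_i$ of size $k$ exists. In both cases,
$$(b/\theta)\ln(n/k)\le b(\kappa a-c\varepsilon)N. \tag{5.3}$$

We claim that (5.1) holds for every $h\in Z_0\cup\dots\cup Z_i$. For classes of index below $p$, this follows from Property 3(a). If there are other classes, then $\beta>3$ and $k\ge2^p$, so
$$k|S_j|\le2n^{1+a(1-\kappa\theta)+c\theta\varepsilon}\le2n^{1+\max\{0,1-\kappa\theta\}+c\theta\varepsilon}.$$
By Lemma 5.2 and the choice of $c'$, the calls for these classes are not abandoned, and they satisfy (5.1).

Combining (5.1), Lemma 4.2, (5.2) and (5.3), we obtain for every $t\in\mathcal C$
$$u_j(t)\le\Phi(t)+b\big(1+(\kappa-1)a\big)N-(b+2)\varepsilon N. \tag{5.4}$$

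Let $\kappa=1$. By (5.4) and Property 5, $u_j(t)<\operatorname{ecc}(t)$ for all $j\ge p$. So a farthest vertex from $t$ lies in a batch of index below $p$. Hence $e(t)=\operatorname{ecc}(t)$, and the test succeeds.

Let $\kappa=2$, and let $t$ lie in $S_j$ or a later batch. Then $\Phi(t)\le\delta_j+\ell N$. By (5.2), (5.4) and Property 5,
$$u_j(t)\le(\ell+2b-2\varepsilon)N<D .$$
So every diametral pair has an endpoint in a batch of index below $p$. Hence $\underline D=D$, and the test succeeds. ∎

The algorithm does not depend on $\varepsilon$. Therefore Theorem 3.1, Lemma 5.1 and Theorem 5.3 prove Theorem 1.1.

**Corollary 5.4.** *In the Configuration Model with limiting degree distribution $p_j=j^{-\beta}/\zeta(\beta)$, $j\ge1$, where $\beta>2$ and $\nu>1$, HubTable computes all eccentricities a.a.s. in time $n^{1+o(1)}$.*

*Proof.* We show that $\theta\ge1$, and we may assume $\beta>3$. The condition $\nu>1$ forces $\beta<3.5$ (the threshold is $3.478\ldots$ [1]). Thus $\frac{\beta-1}{\beta-3}>5$, and it suffices to prove $\eta\ge\nu^{-5}$.

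We use the notation of Appendix A. The function $\psi'$ is convex and has average $1$ on $[q,1]$. Hence $(\eta+\nu)/2\ge1$. For $1\le\nu\le1.9$, this gives $\eta\ge2-\nu\ge\nu^{-5}$; by convexity, the last inequality only needs checking at the two endpoints. For $\nu>1.9$,
$$\eta\ge\mu_1=2^{1-\beta}/\zeta(\beta-1)>0.1>\nu^{-5}.\qquad∎$$

## 6 Algorithms Based on Full BFSes.

Following [10], a set $X\subseteq\mathcal C$ is a *diameter certificate* if each $s\in\mathcal C$ has some $x\in X$ with $\operatorname{dist}(s,x)+\operatorname{ecc}(x)\le D$. It is an *extended diameter certificate* if each pair $s,t\in\mathcal C$ has some $x\in X$ with $\operatorname{dist}(s,x)+\operatorname{dist}(x,t)\le D$.

When SumSweep stops, its BFS sources form a diameter certificate. The sources of any algorithm that bounds distances by routing through a BFS source, such as iFub, form an extended one. Each BFS costs $n^{1-o(1)}$ or more, so the next theorem gives the lower bounds of Table 1.

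**Theorem 6.1.** *Let $\beta>3$. In the random graphs of Appendix A, a.a.s. every diameter certificate has size at least $n^{1/(1+\theta)-o(1)}$, and every extended diameter certificate has size at least $n^{1/(1+2\theta)-o(1)}$.*

*Proof.* Let $X$ be a certificate, with $\kappa=1$ in the first case and $\kappa=2$ in the second. Put
$$\gamma=\frac{\beta-1}{\beta-3},\qquad a=\frac1{1+\kappa\theta},\qquad\sigma=\frac{\kappa ab}\ell,$$
so that $\gamma\sigma=1-a$. Fix a small $\xi>0$, and assume Properties 1–6 with $\varepsilon$ much smaller than $\xi$. Call a vertex *big* if its degree exceeds $\Delta_*=n^{(\sigma+\xi)/(\beta-3)}$. By Property 1 and the definition of $\Delta_*$,
$$\#\{\text{big }v\}=O(n^{a-\gamma\xi}),\qquad\sum_{v\text{ big}}d_v^2=O(n^{1-\sigma-\xi}),\qquad\Delta_*^2n^{\sigma-1}=n^{-a+2\xi/(\beta-3)}. \tag{6.1}$$
Take the $g$ whiskers of Property 6, and let $L$ be their length. If $|X|\ge g/2$, we are done. Otherwise, let $U'$ be the set of anchors of the whiskers disjoint from $X$, so that $|U'|\ge g/2$.

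We use the following *probes*. Each big vertex $v$ gives the probe $(v,d_v)$. For $x\in X$, let $x^*$ be a hub attaining $\Phi(x)$ if $\kappa=1$, and let $x^*=x$ if $\kappa=2$. If $x^*$ is not big, it gives the probe $(x^*,\Delta_*)$.

*The case $\kappa=1$.* Let $u\in U'$, and let $x\in X$ certify the tip of its whisker. Then $L+\operatorname{dist}(u,x)+\operatorname{ecc}(x)\le D$. By Theorem 4.1,
$$\operatorname{dist}(u,x^*)\le\ell\ln d_{x^*}+(ab+O(\varepsilon))N .$$
Consider a shortest path from $u$ to $x^*$. If it contains a big vertex, choose the probe of a vertex of maximum degree on it. Otherwise choose the probe of $x^*$. The chosen probe $(v,\Delta)$ satisfies
$$u\in B_\Delta\big(v,\ \ell\ln\Delta+(ab+O(\varepsilon))N\big).$$
By Property 6, one probe is chosen for at most $n^{O(\varepsilon)}(1+g\Delta^2n^{\sigma-1})$ anchors.

*The case $\kappa=2$.* Let $u,u'\in U'$ be distinct, and let $x\in X$ certify the two tips. There is a walk from $u$ through $x$ to $u'$ of length at most $\Lambda=D-2L$. By Theorem 4.1, $\nu^\Lambda\le n^{1+\sigma+O(\varepsilon)}$. Choose a probe $(v,\Delta)$ on this walk by the same rule. For some $0\le i\le\Lambda$, we have $u\in B_\Delta(v,i)$ and $u'\in B_\Delta(v,\Lambda-i)$.

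Fix the probe and $i$. If $g\Delta\nu^i\le n$ or $g\Delta\nu^{\Lambda-i}\le n$, Property 6 allows at most $2n^\varepsilon g$ such pairs. Otherwise it allows at most $4n^{2\varepsilon}g^2\Delta^2\nu^\Lambda/n^2$. There are $O(N)$ values of $i$, so one probe is chosen for at most $n^{O(\varepsilon)}(g+g^2\Delta^2n^{\sigma-1})$ pairs.

In both cases there are $\Omega(g^\kappa)$ anchors or pairs, and a probe $(v,\Delta)$ accounts for a fraction at most $n^{O(\varepsilon)}(n^{-a}+\Delta^2n^{\sigma-1})$ of them. By (6.1), the big vertices together account for a fraction $n^{O(\varepsilon)}(n^{-\gamma\xi}+n^{-\xi})=o(1)$. There are at most $|X|$ other probes, so
$$|X|\ge n^{a-2\xi/(\beta-3)-O(\varepsilon)}.$$
Since $\xi$ is arbitrary, the theorem follows. ∎

## 7 Conclusions and Open Problems.

Truncated searches between peripheral vertices and hubs certify the diameter faster than any choice of full BFSes, and in almost linear time when $\theta\ge1/2$.

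We do not know whether almost linear time is possible when $\theta<1/2$, since Theorem 6.1 does not apply to general algorithms. We have not treated $\beta\le2$, closeness centrality or distance oracles, for which we refer to [5]. We have also not tested the properties on real networks, where the logarithmic factors would need tuning.

## A The Model.

In the **Configuration Model**, vertex $v$ receives $d_v$ stubs, and the $M=\sum_vd_v$ stubs are paired uniformly at random. Loops and multiple edges are kept. For a fixed $\beta>2$, we assume the following.

- **(M1)** The fraction of vertices of degree $j$ tends to $p_j$, where $(p_j)$ is a probability distribution with $p_1>0$.
- **(M2)** For constants $c_1,c_2>0$, the $r$-th largest degree is at most $c_2(n/r)^{1/(\beta-1)}$ for all $r$, and at least $c_1(n/r)^{1/(\beta-1)}$ for $r\le c_1n$.
- **(M3)** The distribution $\mu_j=(j+1)p_{j+1}/\sum_iip_i$ has mean $\nu\in(1,\infty]$.

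Let $\psi(z)=\sum_j\mu_jz^j$. Let $q\in(0,1)$ be its least fixed point, which is the extinction probability of the branching process with offspring law $\mu$. Then $\eta=\psi'(q)\in(0,1)$.

By (M2), $M=\Theta(n)$, and any $\alpha n$ vertices have volume $O(\alpha^{(\beta-2)/(\beta-1)}n)$. The number of vertices of degree at least $d$ is $O(nd^{1-\beta})$, and this is sharp up to a constant for $1\le d\le c_1n^{1/(\beta-1)}$. In particular, $n/N^{O(1)}$ vertices have degree in $[K,K^2]$. If $\beta>3$, then $\sum_vd_v(d_v-1)/M\to\nu<\infty$. If $\beta\le3$, then $\nu=\infty$.

In a **rank-1 inhomogeneous random graph**, the vertices have positive weights $w_v$ with sum $W$. Each pair $uv$ is an edge independently with probability $F(w_uw_v/W)$, where $F$ takes values in $[0,1]$ and $F(x)=x+O(x^2)$ as $x\to0$. We assume that the weights satisfy (M2) with $\beta\ge3$, and that their empirical distribution converges. Here $(p_j)$ is the corresponding mixed Poisson distribution, and we assume (M3).

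## B Validity of the Properties in Random Graphs: Formal Proof.

We work in the Configuration Model until Section B.6. An event holds *with high probability* (w.h.p.) if it fails with probability $n^{-\omega(1)}$. Thus polynomially many such events hold simultaneously w.h.p.

### B.1 Probabilistic Preliminaries.

We use the Chernoff bounds in their standard adapted form. Let $X_1,\dots,X_y\in[0,\Delta]$ and $0<\varepsilon\le1$. If every conditional mean $\mathbb E[X_i\mid\text{past}]$ is at most $\lambda$, then
$$\mathbb P\Big(\sum X_i\ge(1+\varepsilon)\lambda y+\Delta z\Big)\le(1+\varepsilon)^{-z}. \tag{B.1}$$
If every conditional mean is at least $\lambda$, then
$$\mathbb P\Big(\sum X_i\le(1-\varepsilon)\lambda y\Big)\le e^{-\varepsilon^2\lambda y/(2\Delta)}. \tag{B.2}$$
A sequence that stops early is padded with dummy variables.

An *exploration* from $s$ is a BFS that enters only *allowed* vertices, those whose degree is at most a given threshold. Level $0$ is $\{s\}$. Let $Y_j$ be the number of stubs of level $j$ that are not paired with stubs of earlier levels. We pair these stubs one at a time with uniformly random unpaired stubs.

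A vertex is *met* when it is the start or one of its stubs is paired. A pairing with a vertex already met is a *collision*. The *yield* of a pairing is $d_v-1$ if it reaches a new allowed vertex $v$, and $0$ otherwise. So $Y_{j+1}$ is at most the total yield from level $j$, and at least this total minus the number of collisions.

While $O(n/N)$ vertices have been met, their volume is $o(n)$. The next pairing then has these conditional properties, uniformly in the past:

- it is a collision with probability $o(1)$;
- for each fixed $j$, it reaches a new vertex of degree $j+1$ with probability $\mu_j+o(1)$;
- if $\beta>3$, its expected yield is at most $\nu+o(1)$.

### B.2 Big Neighborhoods.

**Lemma B.1.** *Fix $\varepsilon>0$ and $1<\rho<\nu$. W.h.p. the following hold in every exploration, at every level $j$ with $Y_0+\dots+Y_j\le n/N$.*

- *(a) If all non-hubs are allowed and $Y_j\ge K$, then $Y_{j+1}\ge\rho Y_j$.*
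- *(b) If $\beta>3$, then $Y_{j+1}\le(1+\varepsilon)\nu Y_j+N^2\Delta_{j+1}$, where $\Delta_{j+1}$ is the largest degree in level $j+1$ (zero if the level is empty).*

*Proof.* (a) Choose $\rho'>\rho$ and a constant $A$ with $\sum_{i\le A}i\mu_i>\rho'$. Let $y=Y_j$, and let $\alpha>0$ be a small constant. By (B.1), w.h.p. the level has at most $\alpha y$ collisions, and so it makes at least $(1-\alpha)y$ pairings. Replace yields above $A$ by zero. By (B.2), w.h.p. the first $\lceil(1-\alpha)y\rceil$ yields sum to at least $(1-\alpha)^2\rho'y$. Thus $Y_{j+1}\ge((1-\alpha)^2\rho'-\alpha)y\ge\rho y$.

(b) For each $\Delta\le n$, replace by zero the yields of vertices of degree above $\Delta$, and apply (B.1) with $z=N^2$. W.h.p. the resulting sum is at most $(1+\varepsilon)\nu Y_j+N^2\Delta$ for all $\Delta$ at once. Take $\Delta=\Delta_{j+1}$. ∎

**Lemma B.2.** *Let $\beta>3$ and fix $\varepsilon>0$. Reveal at most $n/N$ edges, and then choose a vertex set $Z$. W.h.p., for all $v$, $\Delta\ge\max\{1,d_v\}$ and $j$, the exploration from $v$ with threshold $\Delta$ makes at most*
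$$n^\varepsilon\big(1+\operatorname{vol}(Z)\Delta\nu^j/n\big)$$
*new pairings into $Z$ from levels $0,\dots,j$.*

*Proof.* The numbers $Y_i$ are functions of the final graph, so Lemma B.1(b) applies, with a parameter $\varepsilon'$ much smaller than $\varepsilon$. It gives
$$\sum_{i\le j}Y_i=O\big(N^2\Delta((1+\varepsilon')\nu)^j\big)$$
up to and including the first level at which the sum exceeds $n/N$. The sum never exceeds $M$, so the bound holds for all $j$ with $N^3$ in place of $N^2$. For $j\le\ell N$ we have $(1+\varepsilon')^j\le n^{\varepsilon'\ell}$, and for larger $j$ we have $\nu^j>n$. Hence $\sum_{i\le j}Y_i\le n^{\varepsilon/2}\Delta\nu^j$ for all $j$.

Each of the first $M/8$ new pairings hits $Z$ with conditional probability $O(\operatorname{vol}(Z)/n)$. By (B.1), w.h.p., for every $P$, at most $O(P\operatorname{vol}(Z)/n)+N^2$ of the first $P$ new pairings hit $Z$. (For $P>M/8$ this is trivial.) Combine the two bounds. ∎

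**Lemma B.3.** *Properties 3 and 4 hold w.h.p.*

*Proof.* We prove 4(a) and 4(b) for all $\beta>2$. Choose $\rho\in(1,\nu)$ with $1/\ln\rho\le\ell+\varepsilon/2$.

*Property 4(a).* Explore from $h$ through non-hubs, and let $r=r(h,x)$. We have $\sum_{j<r}Y_j\le d_h+Kx\le n/N$. So Lemma B.1(a) gives $Y_{j+1}\ge\rho Y_j$ for all $j<r$. In particular no level is empty, and
$$x\le|Q(h,x)|\le\sum_{j<r}Y_j\le\frac{Y_r}{\rho-1}. \tag{B.3}$$
If $r\ge2$, then $\rho^{r-1}d_h\le Y_{r-1}\le Kx$. This proves 4(a).

*Property 4(b).* If $h=h'$, the sets share their first level. Otherwise, build $Q(h,x)$ first. By (B.3), its last level has $\Omega(x)$ unpaired stubs. Every revealed edge has an endpoint in $Q(h,x)\cup\{h\}$.

Now build $Q(h',x')$. If the two sets are disjoint, each vertex of $Q(h',x')$ is reached by a new pairing, and none of these pairings hits one of those unpaired stubs. The probability of $x'$ such misses is at most $(1-\Omega(x/n))^{x'}=e^{-\Omega(N^2)}$.

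*Property 3(a).* Apply 4(a) and 4(b), with a smaller $\varepsilon$, to $x=\lfloor n/N^4\rfloor$ and $x'=\lceil2N^6\rceil$.

*Property 3(b).* Let $h\notin Z$ and $x=\lceil nN^2/\operatorname{vol}(Z)\rceil$. Since $\operatorname{vol}(Z)=\Omega(n^{1/(\beta-1)})$, we have $x\le n/N^4$. Building $Q(h,x)$ takes at least $x$ pairings. Until the first hit, each hits $Z$ with probability at least $\operatorname{vol}(Z)/M$. So w.h.p. $\operatorname{dist}(h,Z)\le r(h,x)$, and we apply 4(a) with a smaller $\varepsilon$.

*Property 4(c).* Let $x=\lceil nN^2/k\rceil$, and let $d\le x$ be the least degree in $Z$. Then $\operatorname{vol}(Z)=O(kd)$. By 4(a) with a small parameter $\varepsilon'$, all the radii are at most $R=\ell\ln(x/d)+\varepsilon'N$.

If $v\in Q(h,x)$, the exploration from $v$ through non-hubs makes a pairing into $h$ from a level below $R$. By Lemma B.2, the number of such $h\in Z$ is at most
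$$n^{\varepsilon'}\big(1+O(kd)K\nu^R/n\big)=n^{O(\varepsilon')}.\qquad∎$$

### B.3 Small Neighborhoods.

From now on, explorations allow all vertices unless stated otherwise. Let $H$ be the set of hubs, and put $K_1=\lceil N^2M/\operatorname{vol}(H)\rceil=N^{O(1)}$.

Suppose that no hub has been met and $Y_j\ge K_1$. The level makes at least $K_1/2$ pairings, so w.h.p. it meets a hub. Put $\delta(s)=\infty$ if the component of $s$ has no hub. Then w.h.p., for all $s$,
$$Y_j<K_1\ \text{ for }j\le\delta(s)-2,\qquad\text{and hence}\qquad Y_j\le KK_1\ \text{ for }j<\delta(s). \tag{B.4}$$
Let $\mathcal E_\tau(s)$ be the event that, for all $j\le\tau$, level $j$ contains no hub and $1\le Y_j<K_1$.

**Lemma B.4.** *For fixed $\varepsilon>0$ and all $\tau\le2bN$, we have $\mathbb P(\mathcal E_\tau(s))\le N^{O(1)}(\eta+3\varepsilon)^\tau$.*

*Proof.* Choose $z\in(q,1)$ with $\psi'(z)<\eta+\varepsilon$. By strict convexity, $\psi(z)<z$. Let $\psi_n$ be the generating function of $d_v-1$, where $v$ owns a uniformly random stub. For large $n$, it satisfies the same two inequalities.

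Let $S$ be a sum of $y\ge1$ independent variables with generating function $\psi_n$. Then
$$\mathbb E[Sz^{S-1}]=y\,\psi_n(z)^{y-1}\psi_n'(z)\le(\eta+\varepsilon)\,yz^{y-1}.$$
Fix $\rho\in(1,\nu)$, and choose $\alpha>0$ with $\rho^{-\alpha}\le\eta/2$. Truncating the summands at a constant and applying (B.2) gives $\mathbb P(S<\rho y)\le e^{-\Omega(y)}$, uniformly in large $n$. So for some constant $y_0$,
$$\mathbb E[S^{-\alpha};\,S\ge1]\le\eta y^{-\alpha}\qquad\text{for all }y\ge y_0 .$$
Choose $\omega>0$ with $\omega\le\varepsilon yz^{y-1}$ for $1\le y<y_0$. Define $\varphi(0)=0$ and
$$\varphi(y)=yz^{y-1}+\omega y^{-\alpha}\qquad(y\ge1).$$
Considering $y<y_0$ and $y\ge y_0$ separately, we get $\mathbb E\varphi(S)\le(\eta+2\varepsilon)\varphi(y)$. The function $\varphi$ is bounded, and $\varphi(y)\ge\omega K_1^{-\alpha}$ for $1\le y<K_1$.

Condition on an exploration up to level $j\le2bN$ that satisfies $\mathcal E_j(s)$, and let $y=Y_j$. Generate the next pairings by drawing independent uniform stubs, drawing again when a stub is unavailable. Until a hub is met, the met vertices have volume $N^{O(1)}$. So, outside an event of probability $N^{O(1)}/n$, either a hub is met or $Y_{j+1}=S$. Therefore
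$$\mathbb E\big[\varphi(Y_{j+1})\mathbf 1_{\mathcal E_{j+1}(s)}\mid\text{past}\big]\le\mathbb E\varphi(S)+N^{O(1)}/n\le(\eta+3\varepsilon)\varphi(y).$$
Iterate, and divide by $\omega K_1^{-\alpha}$. ∎

**Corollary B.5.** *Properties 1 and 2 hold a.a.s.*

*Proof.* Apply Lemma B.4 with a smaller parameter, Markov's inequality, and a union bound over $\tau$. A.a.s., for every integer $\tau\le2bN$, at most $n^{1+\varepsilon/2}e^{-\tau/b}$ vertices satisfy $\mathcal E_\tau$. For $\tau=\lfloor2bN\rfloor$ there are none.

By (B.4), every component without hubs therefore has $O(K_1N)$ vertices. By Property 3(a), the $n/N^{O(1)}$ hubs lie in one component, which must be $\mathcal C$. With (M2), this gives Property 1.

If $\tau+2\le\delta(s)<\infty$, then (B.4) implies $\mathcal E_\tau(s)$. This gives Property 2. ∎

### B.4 Whiskers.

**Lemma B.6.** *Fix $0<\varepsilon<a<1$, and let $L=\lfloor(1-a)bN\rfloor$ and $g=\lceil n^{a-\varepsilon}\rceil$. Condition on any partial pairing in which at most $n^{1-\varepsilon}+1$ vertices have been met. W.h.p., $O(Nn^{1-\varepsilon/3})$ further pairings reveal $g$ disjoint whiskers of length $L$ with distinct anchors, such that:*

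- *none of these whiskers or anchors had been met at the start;*
- *the only revealed edge at each anchor is the edge to its whisker.*

*Proof.* For a constant $A$, let $q_A$ be the probability that the branching process with law $\mu$ has at most $A$ individuals in total. As $A\to\infty$, we have $q_A\uparrow q$, and so
$$\eta_A:=\sum_{j=1}^{A-1}j\mu_jq_A^{j-1}\ \uparrow\ \eta .$$

An *attempt* starts from an unmet vertex of degree $1$ and explores with threshold $A$, making at most $A^2L$ pairings. It succeeds if it has no collision and reveals a whisker of length $L$ whose tip is the starting vertex. We make at most $\lceil n^{1-\varepsilon/3}\rceil$ attempts. The met vertices thus always have volume $n^{1-\Omega(1)}$.

Consider the following ordered shapes. The path from the tip to the anchor has $L-1$ internal vertices. Each has some number $j<A$ of further stubs. One of these continues the path, and each of the others leads to a finite tree with at most $A$ vertices.

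A shape uses at most $A^2L$ pairings. Different shapes are disjoint events, since the anchor is the only hub and so determines the path. Reaching a new vertex with $j<A$ further stubs has conditional probability at least $(1-o(1))\mu_j$. Reaching a new vertex of degree in $[K,K^2]$ has conditional probability at least $N^{-O(1)}$. Summing over the shapes, an attempt succeeds with conditional probability at least
$$(1-o(1))^{A^2L}\,N^{-O(1)}\,\eta_A^{L-1}\ \ge\ n^{a-1-\varepsilon/3},$$
provided $A$ is large.

By (B.2), w.h.p. we reach $2g$ successes, and then we stop. Each pairing hits an earlier anchor with probability $O(gK^2/n)$. By (B.1), w.h.p. at most $g$ pairings do so. Discard the whiskers whose anchors were hit. ∎

### B.5 Proof of Theorem 3.1 in the Configuration Model.

It remains to prove Properties 5 and 6. We obtain Property 5 with error $O(\varepsilon)$, which suffices because $\varepsilon$ is arbitrary.

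*Eccentricities.* Explore from $s$, and let $J$ be the first level with $Y_0+\dots+Y_J>n^{1-\varepsilon}$. This level exists if $s\in\mathcal C$. Stop before pairing the stubs of level $J$, and apply Lemma B.6 with $a=2\varepsilon$. W.h.p. we find a whisker whose anchor $u$ had not been met. Thus $\operatorname{dist}(s,u)>J$, and $u\in\mathcal C$ because it is a hub. Considering the tip, we get, simultaneously for all $s\in\mathcal C$,
$$\operatorname{ecc}(s)\ge J+(b-O(\varepsilon))N. \tag{B.5}$$

We show that $J\ge\Phi-O(\varepsilon)N$, where $\Phi=\Phi(s)$. Write $\delta=\delta(s)$. By Property 2, $\delta=O(N)$, so (B.4) gives $J\ge\delta$. This settles the case $\beta\le3$.

Let $\beta>3$, and assume $J\le\Phi=O(N)$, since otherwise there is nothing to prove. For $\delta\le i\le J$, the largest degree $\Delta_i$ in level $i$ satisfies
$$\Delta_i\le n\nu^{\,i-\Phi}.$$
If level $i$ contains a hub, this is the definition of $\Phi$. If it does not, then $\Delta_i<\Delta_\delta\le n\nu^{\delta-\Phi}$.

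By (B.4), $Y_\delta\le KK_1\Delta_\delta$. Iterating Lemma B.1(b) gives
$$Y_j\le N^{O(1)}(1+\varepsilon)^j\,n\nu^{\,j-\Phi}\qquad(\delta\le j\le J).$$
The levels before $\delta$ contribute only $N^{O(1)}$ stubs. Hence $n^{1-\varepsilon}\le n^{1+O(\varepsilon)}\nu^{J-\Phi}$, as required. With (B.5), this proves the first part of Property 5.

*Diameter.* Fix a hub $s_0$ of degree at most $K^2$, and run the same construction from $s_0$. If $\beta>3$, then $\mathbb E[Y_{j+1}\mid\text{past}]\le(1+\varepsilon)\nu Y_j$ on the event $\{j<J\}$. So
$$\mathbb E\sum_{i\le\min\{j,J\}}Y_i=O\big(K^2((1+\varepsilon)\nu)^j\big).$$
Take $j=\lfloor(1-2\varepsilon)N/\ln((1+\varepsilon)\nu)\rfloor$. Markov's inequality gives $J\ge(\ell-O(\varepsilon))N$ a.a.s. For $\beta\le3$ this bound is trivial.

Let $u$ and $s$ be the anchor and the tip of the whisker found. By Property 3(a), $J<\operatorname{dist}(s_0,u)\le\Phi(u)+\varepsilon N$. The whisker contains no hub, so
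$$\Phi(s)=L+\Phi(u)\ge(\ell+b-O(\varepsilon))N .$$
The first part of Property 5 now gives $D\ge\operatorname{ecc}(s)\ge(\ell+2b-O(\varepsilon))N$.

*Property 6.* Apply Lemma B.6 to the empty pairing. Then apply Lemma B.2, with parameter $\varepsilon/2$, to the set $U$ of anchors, whose volume is at most $gK^2$.

A vertex $v$ belongs to at most one of the whiskers or is at most one of the anchors. For any other whisker, the exploration from $v$ must reach the anchor before it enters the whisker. So it can reach that anchor only through a new pairing. Hence
$$|U\cap B_\Delta(v,j)|\le1+n^{\varepsilon/2}\big(1+gK^2\Delta\nu^j/n\big),$$
which implies Property 6. ∎

### B.6 Inhomogeneous Random Graphs.

Let $G^*$ be the multigraph with a Poisson number of edges, of mean $W/2$, whose endpoints are independent and equal to $v$ with probability $w_v/W$. Put $x_{uv}=w_uw_v/W$. The multiplicities of the pairs $uv$ are independent Poisson variables with means $x_{uv}$. The sequence of endpoints is exchangeable, so, given its degrees, $G^*$ is a Configuration Model.

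A.a.s. the number of endpoints lies between two Poisson variables with means $(1\pm n^{-1/4})W$. So the degrees can be coupled to lie between two families of independent Poisson variables with means $(1\pm n^{-1/4})w_v$. Chebyshev's inequality gives (M1), with convergence in probability. It also shows that a.a.s., for all $1\le d\le N^2$, the number of degrees at least $d$ is $\Theta(nd^{1-\beta})$. For larger $d$, the Chernoff bound gives
$$w_v/2-N^2/4\le d_v\le2w_v+N^2/4$$
w.h.p. for all $v$. Thus (M2) holds a.a.s., with new constants, and $G^*$ satisfies the properties a.a.s.

We next obtain the properties for one particular function $F_0$.

- Let $\beta>3$. The probability that $G^*$ is simple is at least $\exp(-\sum_{u<v}x_{uv}^2/2-\sum_vw_v^2/(2W))=\Omega(1)$. Conditioned on being simple, $G^*$ is the model with $F_0(x)=x/(1+x)$. So this model satisfies the properties a.a.s.
- Let $\beta=3$. Deleting loops and merging multiple edges gives the model with $F_0(x)=1-e^{-x}$, and it preserves distances. The new hubs form a subset of the old ones. This subset is a.a.s. nonempty, since the heaviest vertex has $\Theta(\sqrt n)$ distinct neighbors. By Property 3(a), $\delta=\Phi$ changes by at most $\varepsilon N$. So Properties 1, 2, 3(a) and 5 persist with error $O(\varepsilon)$, and these are all that is required for $\beta=3$.

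Finally, consider a general $F$. Since $\beta\ge3$, we have $\max x_{uv}=O(1)$ and $\sum x_{uv}^3\le(\sum_vw_v^3)^2/W^3=O(1)$. On a bounded interval, $F-F_0=O(x^2)$ and $F_0(1-F_0)=\Omega(x)$. By the Cauchy–Schwarz inequality, every event $\mathcal B$ satisfies
$$\mathbb P_F(\mathcal B)^2\le\mathbb P_{F_0}(\mathcal B)\prod_{u<v}\left(1+\frac{(F(x_{uv})-F_0(x_{uv}))^2}{F_0(x_{uv})(1-F_0(x_{uv}))}\right)=O\big(\mathbb P_{F_0}(\mathcal B)\big).$$
Taking $\mathcal B$ to be the failure of one of the properties completes the proof of Theorem 3.1. ∎
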